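\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Hardy Inequalities for Recurrent Random Walks on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hake, Keller and Pogorzelski built an optimal Hardy weight from the potential kernel of a symmetric random walk on $\Z^2$ with finite variance, and expanded it under a sixth moment condition. We show that this weight is optimal if and only if the walk is recurrent. In that case its mass on the superlevel sets of the potential kernel obeys a universal law with constant $1/4$, and every non-negative function obeying this law is asymptotic to an optimal Hardy weight. No moments are needed. For finite variance we give a necessary and sufficient condition for the expansion: the moment $|x|^2\log^4|x|$ suffices, and no smaller moment does. Finally, we prove that the best constant in the planar Hardy inequality of Kapitanski and Laptev is exactly $1/4$.
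\end{abstract}

\maketitle

\section{Introduction}

There are two ways to sharpen a discrete Hardy inequality. One can look for an optimal weight, or one can fix a classical weight and ask for the best constant. The first problem is addressed by the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP14}, which was brought to graphs in \cite{KPP18} and extended in \cite{HKP26b,DKP26}. For the second problem and the weight $|x|^{-2}$ on $\Z^d$, $d\ge3$, Alpay \cite{Alp26a,Alp26b} and Lizama \cite{Liz26} recently showed that the lattice keeps the continuum constant exactly when $d\le 8$.

In the plane, Kapitanski and Laptev \cite{KL16} proved a Hardy inequality with weight $c|x|^{-2}(\log|x|)^{-2}$ for an unspecified $c>0$. The work closest to ours is that of Hake, Keller and Pogorzelski \cite{HKP26c}. For a symmetric walk with finite variance and potential kernel $a$, they proved that $\Delta a^{1/2}/a^{1/2}$ is an optimal Hardy weight. Assuming six moments, they obtained two terms of its expansion from the results of \cite{FU96,Uch98}. They deduced that $c\le 1/4$ and, since the second term is negative, suggested that $c=1/4$ might fail.

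We determine the exact range of both parts of their theorem. Optimality is equivalent to recurrence. Among walks with finite variance, the expansion is equivalent to an explicit condition on the long jumps. Finite variance alone does not even guarantee the leading term, but we show that an averaged form of it holds for all recurrent walks, and that the pointwise form is restored by passing to another optimal weight. We also prove that the Kapitanski--Laptev inequality does hold with $c=1/4$.

\section{Main results}

A \emph{transition weight} is a function $\mu\colon\Z^2\to[0,\infty)$ with $\mu(v)=\mu(-v)$ and $\theta=\sum_v\mu(v)<\infty$ whose support generates $\Z^2$. Unlike in \cite{HKP26c}, no moment condition is included. We put
\begin{align*}
\Delta u(x)&=\sum_v\mu(v)\big(u(x)-u(x+v)\big),\\
\Q(\varphi)&=\frac12\sum_{x,y}\mu(x-y)\big(\varphi(x)-\varphi(y)\big)^2 .
\end{align*}
Let $Y=\Z^2\setminus\{0\}$, and let $C_c(Y)$ be the space of functions with finite support in $Y$. A non-trivial $w\colon Y\to[0,\infty)$ is a \emph{Hardy weight} if $\Q(\varphi)\ge\sum_Yw\varphi^2$ on $C_c(Y)$. It is \emph{critical} if no other Hardy weight dominates it. Then $\Delta u=wu$ has, up to a factor, a unique positive solution on $Y$ with $u(0)=0$, the \emph{ground state}. If moreover $\sum_Ywu^2=\infty$, then $w$ is called \emph{null-critical} or \emph{optimal}.

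On $\T^2=[-\pi,\pi]^2$, let $d\xi$ be Lebesgue measure divided by $(2\pi)^2$, and set
\[
\psi(\xi)=\frac1\theta\sum_v\mu(v)\big(1-\cos\ip v\xi\big),\qquad
a(x)=\int_{\T^2}\frac{1-\cos\ip x\xi}{\psi(\xi)}\,d\xi .
\]
The function $a$ is the \emph{potential kernel}. We call $\mu$ \emph{recurrent} if $\int\psi^{-1}d\xi=\infty$. This is equivalent to recurrence of the random walk $\mu/\theta$, see \cite[Section~8]{Spi76}, and it holds whenever the variance is finite. The weight studied in \cite{HKP26c} is
\[
w_\mu=\frac{\Delta a^{1/2}}{a^{1/2}}\qquad\text{on }Y .
\]

\begin{theorem}\label{thm:rec}
For every transition weight $\mu$, the function $w_\mu$ is a Hardy weight. It is critical if and only if $\mu$ is recurrent. In this case it is null-critical and, as $T\to\infty$,
\[
\sum_{a(x)>T}w_\mu(x)=\frac{\theta}{4T}+\Oh(T^{-2}).
\]
\end{theorem}

This law has a converse, which lets us prescribe the shape of an optimal weight at infinity.

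\begin{theorem}\label{thm:shape}
Let $\mu$ be recurrent and let $V\colon Y\to[0,\infty)$ satisfy
\[
\lim_{T\to\infty}T\sum_{a(x)>T}V(x)=L\in(0,\infty).
\]
There is a null-critical Hardy weight $w$ with $w(x)=(1+o(1))V(x)$ as $|x|\to\infty$ if and only if $L=\theta/4$.
\end{theorem}

Suppose now that $\mu$ has finite variance, i.e., $\sum_v\mu(v)|v|^2<\infty$. As in \cite{HKP26c}, let
\[
\Sigma=\sum_v\mu(v)vv^T,\quad \sigma=(\det\Sigma)^{1/4},\quad x_\mu=\sigma\Sigma^{-1/2}x,\quad |x|_\mu=|x_\mu| .
\]
For $k\in\R$ and large $|x|$, define
\begin{align*}
W_k(x)&=\frac{\sigma^2}{8|x|_\mu^2(\log|x|_\mu+k)^2},\\
D(x)&=\sum_{2|v|>|x|}\mu(v)|v|^2\log^2\Big(2+\frac{|x|}{1+|x+v|}\Big).
\end{align*}
Thus $D(x)$ is the tail of the variance, with extra weight on the jumps which take $x$ close to the origin.

\begin{theorem}\label{thm:exp}
Let $\mu$ be a transition weight with finite variance. The following hold as $|x|\to\infty$.
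\begin{itemize}
\item[(a)] There is always a null-critical Hardy weight $w$ with $w\sim W_0$.
\item[(b)] We have $w_\mu\sim W_0$ if and only if $D(x)\to0$.
\item[(c)] Let $p>1$. There is $k\in\R$ with
\begin{equation}\label{eq:exp}
w_\mu(x)=W_k(x)\big(1+\Oh((\log|x|)^{-p})\big)
\end{equation}
if and only if $D(x)=\Oh((\log|x|)^{-p})$. In this case the limit $\kappa_\mu=\lim\big(a(x)-\frac{\theta}{\pi\sigma^2}\log|x|_\mu\big)$ exists and $k=\pi\sigma^2\kappa_\mu/\theta$.
\end{itemize}
\end{theorem}

For $p=2$, formula \eqref{eq:exp} is equivalent to
\[
w_\mu(x)=\frac{\sqrt{\det\Sigma}}{8|x|_\mu^2\log^2|x|_\mu}-\frac{\kappa_\mu\pi\det\Sigma}{4\theta|x|_\mu^2\log^3|x|_\mu}+\Oh\Big(\frac1{|x|^2\log^4|x|}\Big),
\]
which is the expansion proved in \cite[Theorem~1]{HKP26c} under six moments. In terms of moments, Theorem~\ref{thm:exp} reads as follows.

\begin{corollary}\label{cor:mom}
Let $p=0$ or $p>1$, and assume
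\[
\sum_v\mu(v)|v|^2\log^{p+2}(2+|v|)<\infty .
\]
Then $w_\mu\sim W_0$ if $p=0$, and \eqref{eq:exp} holds if $p>1$. On the other hand, let $\Phi\ge0$ satisfy $\liminf_{n\to\infty}\Phi(n)/(n^2\log^{p+2}n)=0$ along the integers. Then the respective conclusion fails for some transition weight with finite variance and $\sum_v\mu(v)\Phi(|v|)<\infty$.
\end{corollary}

Our last result concerns the standard Laplacian.

\begin{theorem}\label{thm:KL}
Let $\mu=1_{|v|=1}$ and $\varphi\in C_c(Y)$. Then
\begin{equation}\label{eq:KL0}
\Q(\varphi)\ge\frac14\sum_{x\ne0}\frac{\varphi(x)^2}{|x|^2\log^2(4|x|)} .
\end{equation}
If $\varphi(x)=0$ for $|x|\le1$, then
\begin{equation}\label{eq:KL}
\Q(\varphi)\ge\frac14\sum_{|x|>1}\frac{\varphi(x)^2}{|x|^2\log^2|x|}.
\end{equation}
In both inequalities the constant $1/4$ is best possible.
\end{theorem}

\begin{remark}
That the constant in \eqref{eq:KL} cannot exceed $1/4$ is due to \cite{HKP26c}; the new statement is the inequality itself. In Theorem~\ref{thm:rec}, null-criticality can also be read off from \cite[Theorem~3 and Proposition~6]{HKP26c}, because $a$ tends to infinity for recurrent walks. The main point there is the asymptotic law. For infinite variance we make no claim on the pointwise behavior of $w_\mu$ itself. For transient walks, an optimal weight on all of $\Z^2$ is provided by \cite{HKP26b}.
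\end{remark}

We use three facts from criticality theory, see \cite{KPP20} and \cite[Chapter~6]{KLW21} for the first two and \cite[Proposition~15]{HKP26a} for the third. Let $u$ be positive on a set $U\subseteq\Z^2$ and zero elsewhere. Suppose that $\Delta u$ converges absolutely and that $\Delta u=wu$ on $U$ with $w\ge0$.
\begin{itemize}
\item[(F1)] For $\varphi\in C_c(U)$, the difference $\Q(u\varphi)-\sum_Uwu^2\varphi^2$ equals
\[
\Q_u(\varphi)=\frac12\sum_{x,y}\mu(x-y)u(x)u(y)\big(\varphi(x)-\varphi(y)\big)^2\ge0 .
\]
\item[(F2)] If $U$ is connected, then $w$ is critical if and only if there are $\varphi_n\in C_c(U)$ with $0\le\varphi_n\le1$, $\varphi_n\to1$ pointwise on $U$ and $\Q_u(\varphi_n)\to0$. In this case $u$ is the ground state.
\item[(F3)] If $w$ is null-critical, then no multiple $\lambda w$ with $\lambda>1$ is a Hardy weight outside a finite set.
\end{itemize}
Here $x$ and $y$ are adjacent if $\mu(x-y)>0$. The set $Y$ is connected: two linearly independent neighbors $v,v'$ of $0$ are both adjacent to $v+v'$, and two parallel ones are joined through a third.

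Sections~\ref{sec:level} and~\ref{sec:green} treat general recurrent walks, Section~\ref{sec:exp} walks with finite variance, and Section~\ref{sec:KL} the standard Laplacian. The main results are assembled in Section~\ref{sec:proofs}. Multiplying $\mu$ by a constant multiplies $\Q$, $w_\mu$, $\theta$, $\sigma^2$ and $D$ by that constant and leaves $a$ and $|\cdot|_\mu$ unchanged. So we assume $\theta=1$ in Sections~\ref{sec:level}--\ref{sec:exp}. Constants implicit in $\lesssim$, $\asymp$ and $\Oh$ may depend on $\mu$ and on the other fixed data.

\section{Level sets of the potential kernel}\label{sec:level}

We first collect some standard properties of $a$. The unit vectors are sums of elements of the support of $\mu$, and
\begin{equation}\label{eq:cos}
1-\cos(s+t)\le2(1-\cos s)+2(1-\cos t).
\end{equation}
Hence $|\xi|^2\lesssim\psi(\xi)\le2$ on $\T^2$, and so $1/2\le a<\infty$ on $Y$. Tonelli's theorem gives $\sum_v\mu(v)a(x+v)=a(x)+1_{\{0\}}(x)$, that is, $\Delta a=-1_{\{0\}}$. Expanding the square, we find
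\begin{equation}\label{eq:w}
w_\mu(x)=\frac1{2a(x)}\sum_v\mu(v)\Big(\sqrt{a(x+v)}-\sqrt{a(x)}\Big)^2 .
\end{equation}

For $\lambda>0$ let
\[
G_\lambda(x)=\int\frac{\cos\ip x\xi}{\lambda+\psi}\,d\xi=\sum_{n\ge0}\frac{\mu^{*n}(x)}{(1+\lambda)^{n+1}},\qquad g(\lambda)=G_\lambda(0).
\]
Then $\lambda G_\lambda$ is a probability measure, $(\Delta+\lambda)G_\lambda=1_{\{0\}}$ and $a\ge g(\lambda)-G_\lambda$. Since we are in dimension two, there is $C_0$ with
\begin{equation}\label{eq:g}
-\lambda g'(\lambda)=\int\frac{\lambda\,d\xi}{(\lambda+\psi)^2}\le C_0\qquad(\lambda>0).
\end{equation}

In the rest of this section and in the next one, $\mu$ is recurrent. Then $g$ is a decreasing bijection of $(0,\infty)$. By the Riemann--Lebesgue lemma, $\liminf_{|x|\to\infty}a(x)\ge\int_{|\xi|>\delta}\psi^{-1}d\xi$ for all $\delta>0$, so $a(x)\to\infty$.

An \emph{edge} is a pair $(x,y)$ with $a(x)<a(y)$. For an edge we write
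\[
\alpha=a(x),\qquad\beta=a(y),\qquad\ell=\beta-\alpha,\qquad b=\mu(x-y).
\]
Let $E_t$ be the set of edges with $\alpha\le t<\beta$. Summing $\Delta a$ over the finite set $\{a\le t\}$ gives the flux identity, cf.\ \cite{KPP18},
\begin{equation}\label{eq:flux}
\sum_{E_t}b\ell=1\qquad(t\ge0).
\end{equation}
The next lemma shows that the flux is carried by edges along which $a$ changes little, however heavy the tail of $\mu$ is.

\begin{lemma}\label{lem:over}
We have $\sup_{t\ge0}\sum_{E_t}b\ell^3<\infty$.
\end{lemma}

\begin{proof}
For $0<S<T$ let $M(S,T)=\sum b\,(S-\alpha)_+(\beta-T)_+$, the sum being over all edges. Choose $\lambda>\lambda'$ with $g(\lambda)=S$ and $g(\lambda')=T$. The finitely supported functions $\varphi_t=(t-a)_+$ satisfy $\varphi_S\le G_\lambda$ and $\varphi_T\le G_{\lambda'}$. Put
\[
\nu=-\Delta(a-T)_+=1_{\{0\}}-\Delta\varphi_T .
\]
The first expression shows $\nu\ge0$ on $\{a\le T\}$, and the second shows it on $\{a>T\}$. Therefore
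\begin{align*}
M(S,T)=\sum\varphi_S\nu\le\sum G_\lambda\nu&=S-T+\lambda\sum\varphi_TG_\lambda\\
&\le S-T+\lambda\sum G_{\lambda'}G_\lambda .
\end{align*}
By Parseval's identity the last sum is $(T-S)/(\lambda-\lambda')$. By \eqref{eq:g}, $\lambda/\lambda'\ge e^{(T-S)/C_0}$. Thus
\[
M(S,T)\le\frac{T-S}{\lambda/\lambda'-1}\lesssim e^{-(T-S)/(2C_0)}.
\]

By \eqref{eq:flux}, the edges of $E_t$ with $\ell\le4$ contribute at most $16$ to $\sum_{E_t}b\ell^3$. To any other edge of $E_t$ assign $i=\lfloor\alpha\rfloor+2$ and $j=\lfloor\beta\rfloor-1$. Then $n=j-i\ge1$, $\ell\le n+4$ and $t-2-n\le i\le t+2$. As $(i-\alpha)(\beta-j)\ge1$, the sum of $b$ over the edges assigned to $(i,j)$ is at most $M(i,j)$. So these edges contribute at most a constant times $\sum_n(n+5)(n+4)^3e^{-n/(2C_0)}$.
\end{proof}

\begin{proposition}\label{prop:mass}
Let $m(T)=\sum_{a(x)>T}w_\mu(x)$. For $T\ge1$,
\begin{equation}\label{eq:mass}
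\Big|m(T)-\frac1{4T}\Big|\le\frac1T\sum_{\alpha>T}\frac{b\ell^4}{\beta^3}+\frac1{T^2}\sum_{E_T}b\ell^2\lesssim\frac1{T^2}.
\end{equation}
Moreover, $w_\mu$ is null-critical with ground state $a^{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:w} and \eqref{eq:flux}, we have the sums over edges
\begin{align*}
m(T)&=\sum\frac b2\big(\sqrt\beta-\sqrt\alpha\big)^2\Big(\frac{1_{\alpha>T}}\alpha+\frac{1_{\beta>T}}\beta\Big),\\
\frac1{4T}&=\sum\frac{b\ell}4\int_{(\alpha,\beta)\cap(T,\infty)}\frac{dt}{t^2}.
\end{align*}
If $\alpha>T$, the two summands differ by
\[
\frac{b(\sqrt\beta-\sqrt\alpha)^4}{4\alpha\beta}\le\frac{b\ell^4}{T\beta^3}.
\]
On $E_T$ both lie in $[0,b\ell^2/T^2]$, and for $\beta\le T$ both vanish. This proves the first inequality. The second follows from Lemma~\ref{lem:over} and \eqref{eq:flux}, because $\ell^2\le\ell+\ell^3$ and
\[
\sum_{\alpha>T}\frac{b\ell^4}{\beta^3}\le\int_T^\infty\sum_{E_t}b\ell^3\,\frac{dt}{t^3}.
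\]

For criticality we use the logarithmic cut-off of \cite{DFP14,KPP18}. Let $\varphi_n=(1-n^{-1}\log_+a)_+$ on $Y$. Along an edge with $\alpha>0$, the squared increment of $\varphi_n$ is at most
\[
n^{-2}\log(\beta/\alpha)\int_{(\alpha,\beta)\cap(1,e^n)}\frac{dt}t .
\]
Since $\sqrt{\alpha\beta}\log(\beta/\alpha)\le\ell$, identity \eqref{eq:flux} yields $\Q_{\sqrt a}(\varphi_n)\le1/n$. By (F2), $w_\mu$ is critical. Finally, $\sum_Yw_\mu a=\int_0^\infty m(T)\,dT=\infty$.
\end{proof}

\section{Optimal weights of prescribed shape}\label{sec:green}

In this section we construct the weights of Theorem~\ref{thm:shape}. Green potentials are used to produce critical weights in \cite{HKP26a,HKP26b,DKP26}. What we need in addition is their asymptotics, and this comes from an approximate ultrametric inequality for $a$. For $x\in Y$ put
\[
N(x)=\sup_{\xi\in\T^2\setminus\{0\}}\frac{1-\cos\ip x\xi}{\psi(\xi)}\in(0,\infty).
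\]

\begin{lemma}\label{lem:ultra}
We have $a(x)=g(1/N(x))+\Oh(1)$ on $Y$. Consequently, there is $C_1$ such that
\begin{equation}\label{eq:ultra}
a(x+y)\le\max\{a(x),a(y)\}+C_1\qquad(x,y\in\Z^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=1/N(x)$. Then $(1-\cos\ip x\xi)/\psi\le\min\{1/\lambda,2/\psi\}\le3/(\lambda+\psi)$, so by \eqref{eq:g}
\[
0\le a(x)-g(\lambda)+G_\lambda(x)=\int\frac{1-\cos\ip x\xi}{\psi}\,\frac{\lambda}{\lambda+\psi}\,d\xi\le3C_0 .
\]
It remains to bound $G_\lambda(x)$. For $s>0$ let $\zeta_s=\sum_ys\min\{G_s(y),G_s(x-y)\}$. We have
\[
\sum_ysG_s(y)\big(1-\cos\ip y\xi\big)=\frac{\psi(\xi)}{s+\psi(\xi)}\le\frac{\psi(\xi)}s .
\]
Applying \eqref{eq:cos} to $x=y+(x-y)$, we get $\zeta_s(1-\cos\ip x\xi)\le4\psi(\xi)/s$ for all $\xi$. This means $\zeta_s\le4\lambda/s$. The Hausdorff--Young inequality gives
\[
\sum G_s^3\le\Big(\int(s+\psi)^{-3/2}d\xi\Big)^2\lesssim\frac1s .
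\]
Writing a product as minimum times maximum and using the Cauchy--Schwarz inequality, we obtain
\[
s\,(G_s*G_s)(x)\le\zeta_s^{1/2}\Big(2s\sum G_s^3\Big)^{1/2}\lesssim(\lambda/s)^{1/2}.
\]
Hence $G_\lambda(x)=\int_\lambda^\infty(G_s*G_s)(x)\,ds\lesssim1$.

For \eqref{eq:ultra} we may assume $x,y,x+y\in Y$. Then $N(x+y)\le4\max\{N(x),N(y)\}$ by \eqref{eq:cos}, and $g(\lambda/4)\le g(\lambda)+C_0\log4$ for all $\lambda$ by \eqref{eq:g}.
\end{proof}

\begin{proposition}\label{prop:shape}
If $V\colon Y\to[0,\infty)$ satisfies $\sum_{a>T}V\sim1/(4T)$, then there is a null-critical Hardy weight $w=(1+o(1))V$.
\end{proposition}

\begin{proof}
Let $\Gamma(x,y)=a(x)+a(y)-a(x-y)$. If $a(y)>a(x)+C_1$, then two applications of \eqref{eq:ultra} give $|a(x-y)-a(y)|\le C_1$. By symmetry,
\begin{equation}\label{eq:Gamma}
\big|\Gamma(x,y)-\min\{a(x),a(y)\}\big|\le C_1\quad\text{if }|a(x)-a(y)|>C_1 .
\end{equation}
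For $y\in Y$, the function $\Gamma(\cdot,y)$ is therefore bounded. It vanishes at $0$ and satisfies $\Delta\Gamma(\cdot,y)=1_{\{y\}}$ on $Y$. The walk hits $0$ almost surely, so optional stopping shows $\Gamma\ge0$.

Set $f=Va^{1/2}$ and $u(x)=\sum_{y\in Y}\Gamma(x,y)f(y)$. We have
\[
\sum_{a>T}f=T^{1/2}\sum_{a>T}V+\int_T^\infty\sum_{a>t}V\,\frac{dt}{2t^{1/2}}\sim\frac1{2T^{1/2}} .
\]
It follows that $f$ is summable, that $\sum_{|a-T|\le C_1}f=o(T^{-1/2})$, and that
\[
\sum_Y\min\{T,a\}f=\int_0^T\sum_{a>t}f\,dt\sim T^{1/2}.
\]
Take $T=a(x)$. Use \eqref{eq:Gamma} where it applies, and $0\le\Gamma(x,y)\le2T+C_1$ elsewhere. This shows that $u$ is finite and that $u(x)\sim a(x)^{1/2}$.

By Tonelli's theorem, $\Delta u=f\ge0$ on $Y$. Since $Y$ is connected and $u\ge0$ is non-trivial, $u$ has no zero in $Y$. Thus $u\asymp a^{1/2}$ on $Y$, and $\Q_u\asymp\Q_{\sqrt a}$. By (F1), (F2) and Proposition~\ref{prop:mass}, the function $w=f/u=(1+o(1))V$ is a critical Hardy weight with ground state $u$. Finally, $\sum wu^2\asymp\sum Va=\infty$.
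\end{proof}

\begin{remark}
The transition weight $\mu(v)=|v|^{-4}$, $v\ne0$, has infinite variance. Here $\theta\psi(\xi)\sim\frac\pi2|\xi|^2\log(1/|\xi|)$ as $\xi\to0$. Hence $g(\lambda)\sim\theta\pi^{-2}\log\log(1/\lambda)$ as $\lambda\to0$, and $\log N(x)\sim2\log|x|$. So $\mu$ is recurrent, and $a(x)\sim\theta\pi^{-2}\log\log|x|$ by Lemma~\ref{lem:ultra}. Theorem~\ref{thm:shape} gives an optimal Hardy weight with
\[
w(x)\sim\frac{\pi}{8|x|^2\log|x|\,(\log\log|x|)^2}.
\]
\end{remark}

\section{Expansion of $w_\mu$ for finite variance}\label{sec:exp}

In this section $\mu$ has finite variance and $c=1/(\pi\sigma^2)$. Define
\begin{gather*}
\tau(r)=\sum_{|v|>r}\mu(v)|v|^2,\qquad\omega(\rho)=\sum_v\mu(v)|v|^2\min\{1,\rho^2|v|^2\},\\
\varepsilon(r)=\sum_v\mu(v)|v|^2\min\{1,|v|/r\}=\frac1r\int_0^r\tau(s)\,ds .
\end{gather*}
Then $\tau(r)\le\omega(1/r)\le\varepsilon(r)$. The function $\varepsilon$ decreases to $0$, while $r\varepsilon(r)$ is non-decreasing. In particular, $\varepsilon(r)\gtrsim1/r$ for $r\ge1$, and $\varepsilon(r)\asymp\varepsilon(r')$ if $r\asymp r'$.

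We start with the potential kernel. The comparison of $\psi$ with its quadratic part is classical, see \cite[Section~12]{Spi76} and \cite{FU96}, but we need error terms that require no further moments.

\begin{lemma}\label{lem:a}
There is a continuous non-decreasing function $H\colon(0,\infty)\to\R$ with the following properties.
\begin{itemize}
\item[(i)] $\tau(r)\lesssim rH'(r)\lesssim\varepsilon(r)$ for large $r$.
\item[(ii)] $a(x)=c\log|x|_\mu+H(|x|_\mu)+\Oh(\varepsilon(|x|))$ on $Y$.
\item[(iii)] For $x\in Y$ and $2|v|\le|x|$,
\[
a(x+v)-a(x)=c\frac{\ip{x_\mu}{v_\mu}}{|x|_\mu^2}+\Oh\Big(\frac{|v|^2}{|x|^2}+\varepsilon(|x|)\frac{|v|}{|x|}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $q(\xi)=\ip\xi{\Sigma\xi}/2\ge\psi(\xi)$. Let $0\le\chi\le1$ be a smooth function of $q$ which equals $1$ near $0$ and is supported in the unit disc. Put $h=1/\psi-\chi/q\ge0$, a $C^2$ function on the punctured torus. Then $a=a_0+B$, where
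\[
a_0(x)=\int(1-\cos\ip x\xi)\frac\chi q\,d\xi,\qquad B(x)=\int(1-\cos\ip x\xi)\,h\,d\xi .
\]
As a function of $x_\mu\in\R^2$, the term $a_0$ is smooth and radial. Its Euclidean Laplacian is a Schwartz function with integral $2/\sigma^2$. By the divergence theorem, $a_0(x)=c\log|x|_\mu+\kappa_0+\Oh(|x|^{-2})$ for some constant $\kappa_0$. We set
\[
H(r)=\kappa_0+\int_{|\xi|>1/r}h\,d\xi .
\]

The function $P(s)=s^2/2-1+\cos s$ satisfies $P(s)\asymp s^2\min\{1,s^2\}$ and $|P^{(i)}(s)|\lesssim|s|^{2-i}\min\{1,s^2\}$ for $i=1,2$. We have $q-\psi=\sum_v\mu(v)P(\ip v\xi)$, and $h=(q-\psi)/(q\psi)$ near $0$. Since $\psi\asymp|\xi|^2$ and $|\nabla^i\psi|\lesssim|\xi|^{2-i}$ for $i\le2$, we get
\begin{equation}\label{eq:h}
|\nabla^ih(\xi)|\lesssim|\xi|^{-2-i}\omega(|\xi|),\qquad i=0,1,2 .
\end{equation}
Moreover, the mean of $h$ over a small circle $|\xi|=\rho$ is comparable to $\rho^{-2}\omega(\rho)$. Hence $rH'(r)\asymp\omega(1/r)$ for large $r$, which gives (i).

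Using a smooth even dyadic partition of unity, write $h=\sum_{j\ge0}h_j$, with $h_j\ge0$ supported where $|\xi|\asymp\rho_j=2^{-j}$. Let $B_j(x)=\int e^{i\ip x\xi}h_j\,d\xi$, so that $B(x)=\sum_j(B_j(0)-B_j(x))$. Put $r=|x|$ and let $e$ be a unit lattice vector. By \eqref{eq:h}, with either no or two integrations by parts,
\[
|B_j(x)|+\rho_j^{-1}|B_j(x+e)-B_j(x)|\lesssim\omega(\rho_j)\min\{1,(\rho_jr)^{-2}\}.
\]
Also $|B_j(0)-B_j(x)|\lesssim\omega(\rho_j)(\rho_jr)^2$. Next,
\[
\sum_j\omega(\rho_j)\min\{\rho_jr,(\rho_jr)^{-1}\}\lesssim\varepsilon(r).
\]
Indeed, the coefficient of $\mu(v)|v|^2$ on the left is bounded, and it is at most $r^{-1}\sum_j\min\{\rho_j^{-1},\rho_j|v|^2\}\lesssim|v|/r$. Combining these estimates,
\[
B(x)=\sum_{\rho_jr>1}B_j(0)+\Oh(\varepsilon(r)),\qquad|B(x+e)-B(x)|\lesssim\frac{\varepsilon(r)}r .
\]
By \eqref{eq:h}, the last sum is $H(|x|_\mu)-\kappa_0+\Oh(\varepsilon(r))$, which proves (ii). For (iii), sum the second estimate along a shortest lattice path from $x$ to $x+v$, and apply Taylor's formula to $\log|\cdot|_\mu$. The error $\Oh(r^{-2})$ from $a_0$ is absorbed because $\varepsilon(r)\gtrsim1/r$.
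\end{proof}

By (i) and (ii) we have $a(x)\sim c\log|x|$. Furthermore, for $|y|\le|x|$,
\begin{align}
a(x)-a(y)&\ge c\log\frac{1+|x|}{1+|y|}-\Oh(1),\label{eq:low}\\
|a(x)-a(y)|&\lesssim\log\Big(1+\frac{|x-y|}{1+|y|}\Big).\label{eq:up}
\end{align}
Here \eqref{eq:low} follows from (ii) and the monotonicity of $H$. The bound \eqref{eq:up} follows from (iii) if $2|x-y|\le|x|$, and from (i) and (ii) otherwise.

\begin{proposition}\label{prop:point}
There is a function $J\ge0$ such that, as $r=|x|\to\infty$,
\[
w_\mu(x)=\frac{c}{8\pi a(x)^2|x|_\mu^2}\big(1+J(x)+\Oh(\varepsilon(r))\big)
\]
and $J(x)\lesssim D(x)\lesssim J(x)+\varepsilon(r)$.
\end{proposition}

\begin{proof}
We split the sum in \eqref{eq:w}. For $2|v|\le r$, Lemma~\ref{lem:a}(iii) gives
\[
4a(x)\Big(\sqrt{a(x+v)}-\sqrt{a(x)}\Big)^2=c^2\frac{\ip{x_\mu}{v_\mu}^2}{|x|_\mu^4}+\Oh\Big(\frac{|v|^3}{r^3}+\varepsilon(r)\frac{|v|^2}{r^2}\Big).
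\]
By the definition of $x_\mu$, we have $\sum_v\mu(v)\ip{x_\mu}{v_\mu}^2=\sigma^2|x|_\mu^2$. Moreover, $\tau(r/2)\lesssim\varepsilon(r)$ and $\sum_{|v|\le r}\mu(v)|v|^3\le r\varepsilon(r)$. Since $c^2\sigma^2=c/\pi$, these $v$ produce the term $1+\Oh(\varepsilon(r))$.

We define $J(x)$ as the contribution of the other $v$. Then
\[
J(x)\asymp r^2\sum_{2|v|>r}\mu(v)\big(a(x+v)-a(x)\big)^2\frac{a(x)}{a(x)+a(x+v)} .
\]
Write $\Lambda=\log(2+r/(1+|x+v|))$. From \eqref{eq:up} and $\log(1+st)\le s\log(1+t)$ for $s\ge1$, $t\ge0$, we get $|a(x+v)-a(x)|\lesssim\Lambda|v|/r$. Hence $J\lesssim D$.

Conversely, fix a large constant $K$. If $1+|x+v|\le r/K$, then $|v|\le2r$ and, by \eqref{eq:low}, $a(x)-a(x+v)\gtrsim\Lambda$. So these $v$ contribute $\Oh(J(x))$ to $D(x)$. For the remaining $v$, the factor $\Lambda$ is bounded, and they contribute $\Oh(\tau(r/2))$.
\end{proof}

Proposition~\ref{prop:point} leaves open the possibility that $J$ cancels against the error term. We exclude this by means of Proposition~\ref{prop:mass}.

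\begin{proposition}\label{prop:nec}
If \eqref{eq:exp} holds for some $p>1$ and $k\in\R$, then $\varepsilon(r)=\Oh((\log r)^{-p})$ and $H(r)\to ck$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Put $A(t)=ct+H(e^t)$ and $\eta(t)=\varepsilon(e^t)$, and let $t$ be large. We evaluate $m(A(t))$ in two ways.

\emph{Step 1.} Let $s=\log|x|_\mu$. If $(a(x)-A(t))(s-t)\le0$, then Lemma~\ref{lem:a}(ii) gives $c|s-t|\le|A(s)-a(x)|\lesssim\eta(s)$. So $|s-t|$ is bounded, and therefore $|s-t|\lesssim\eta(t)$. Thus, for some $C$,
\begin{equation}\label{eq:incl}
\{\log|x|_\mu>t+C\eta(t)\}\subseteq\{a>A(t)\}\subseteq\{\log|x|_\mu>t-C\eta(t)\}.
\end{equation}
The map $x\mapsto x_\mu$ has determinant one. Comparison with an integral gives
\[
\sum_{\log|x|_\mu>t}W_k(x)=\frac1{4c(t+k)}+\Oh(e^{-t}).
\]
Hence \eqref{eq:exp} and \eqref{eq:incl} imply
\begin{equation}\label{eq:m1}
m(A(t))=\frac1{4c(t+k)}+\Oh\Big(\frac{\eta(t)+t^{1-p}}{t^2}\Big).
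\end{equation}

\emph{Step 2.} For $r\ge1$ and all $v$ we claim
\[
\sum_{|x|>r}|a(x+v)-a(x)|^3\lesssim|v|^2\min\{1,|v|/r\}.
\]
Indeed, by \eqref{eq:up} the left side is always $\lesssim\sum_z\log^3(1+|v|/(1+|z|))\lesssim|v|^2$. For $2|v|\le r$ it is $\lesssim|v|^3\sum_{|x|>r}|x|^{-3}\lesssim|v|^3/r$.

Let $T=A(t)$. Summing the claim against $\mu$ and using \eqref{eq:incl}, we get $\sum_{\beta>T}b\ell^3\lesssim\eta(t)$. We now integrate the first inequality of \eqref{eq:mass} and use $\ell\le\beta$:
\[
\int_T^{T+1}\Big|m(S)-\frac1{4S}\Big|\,dS\le\frac2{T^2}\sum_{\beta>T}b\ell^3\lesssim\frac{\eta(t)}{t^2}.
\]
So there is $s\in[t,t+1/c]$ with
\begin{equation}\label{eq:m2}
m(A(s))=\frac1{4A(s)}+\Oh\Big(\frac{\eta(t)}{t^2}\Big).
\end{equation}

\emph{Step 3.} Comparing \eqref{eq:m2} with \eqref{eq:m1} at $s$ yields $A(s)-c(s+k)=\Oh(\eta(t)+t^{1-p})$. Since $H(e^s)-H(e^t)\lesssim\eta(t)$, we obtain
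\[
H(e^t)-ck=\Oh\big(\eta(t)+t^{1-p}\big).
\]
In particular $H(r)\to ck$. The lower bound in Lemma~\ref{lem:a}(i) now gives $\int_t^\infty\tau(e^s)\,ds\lesssim\eta(t)+t^{1-p}$. We have $\eta'(t)=\tau(e^t)-\eta(t)$ almost everywhere, and $\eta(t)\to0$. Therefore
\[
I(t):=\int_t^\infty\eta(s)\,ds=\eta(t)+\int_t^\infty\tau(e^s)\,ds\le C\big(\eta(t)+t^{1-p}\big)
\]
for some $C>0$. As $I'=-\eta$, this says $(e^{t/C}I)'\le e^{t/C}t^{1-p}$, so $I(t)\lesssim t^{1-p}$. By monotonicity, $\eta(t)\le2I(t/2)/t\lesssim t^{-p}$.
\end{proof}

\section{Supersolutions for the standard Laplacian}\label{sec:KL}

In this section $\mu=1_{|v|=1}$. We use the square root of $\log(|x|^2-\frac12)$, a folklore Lyapunov function for the planar walk. Shifted radial supersolutions, convexity in the variables $x_i^2$ and corrections near the origin are the tools of \cite{Liz26,Alp26a,Alp26b} for $d\ge3$. The special feature of the plane is the factorization \eqref{eq:fact} below.

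\begin{lemma}\label{lem:super}
Let $R\ge1$ and $u_R(y)=\big(\log(R(|y|^2-\frac12))\big)^{1/2}$. If $x\neq0$ and all four neighbors $y$ of $x$ satisfy $R(|y|^2-\frac12)>1$, then
\[
\frac{\Delta u_R(x)}{u_R(x)}\ge\frac1{|x|^2\log^2(R|x|^2)} .
\]
\end{lemma}

\begin{proof}
Let $F(s)=(\log Rs)^{1/2}$ for $s>1/R$. The derivative of $s^{-i}(\log Rs)^{-j}$ with $i,j>0$ is a negative combination of functions of the same type. As $2F'$ is of this type, $F^{(4)}<0$, so $F''$ is concave.

Put $n=|x|^2$, $z=n+\frac12$ and $f(t)=F(z+\sqrt t)+F(z-\sqrt t)$ for $0\le t<(z-1/R)^2$. Then
\[
f'(t)=\frac12\int_0^1\Big(F''\big(z+s\sqrt t\big)+F''\big(z-s\sqrt t\big)\Big)\,ds
\]
is non-increasing, so $f$ is concave. Since $|x\pm e_i|^2-\frac12=z\pm2x_i$, the sum of $u_R$ over the neighbors of $x$ is
\[
f(4x_1^2)+f(4x_2^2)\le2f(2n).
\]
Now
\begin{equation}\label{eq:fact}
z\pm\sqrt{2n}=\Big(\sqrt n\pm\frac1{\sqrt2}\Big)^2=\Big(n-\frac12\Big)e^{\pm\delta},
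\end{equation}
where $\delta=2\operatorname{artanh}(1/\sqrt{2n})\ge\sqrt{2/n}$. Let $L=u_R(x)^2$. Then $\delta<L\le\log(Rn)$. Using $\sqrt{1+s}+\sqrt{1-s}\le2-s^2/4$ for $0\le s\le1$, we conclude
\[
\frac{\Delta u_R(x)}{u_R(x)}\ge4-2\sqrt{1+\delta/L}-2\sqrt{1-\delta/L}\ge\frac{\delta^2}{2L^2}\ge\frac1{nL^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:KL}
The inequalities \eqref{eq:KL0} and \eqref{eq:KL} hold.
\end{proposition}

\begin{proof}
By (F1), it suffices to find a positive supersolution in each case.

For \eqref{eq:KL0}, let $u=u_{16}$ on $Y$ and $u(0)=0$. We need $\Delta u/u\ge|x|^{-2}\log^{-2}(16|x|^2)$ on $Y$. For $|x|>1$ this is Lemma~\ref{lem:super}. For $|x|=1$,
\[
\frac{\Delta u(x)}{u(x)}=4-\frac{2\sqrt{\log24}+\sqrt{\log56}}{\sqrt{\log8}}>4-\frac{2\cdot1.783+2.007}{1.442}>0.135,
\]
while $(\log16)^{-2}<0.131$.

For \eqref{eq:KL}, let $W(x)=|x|^{-2}\log^{-2}(|x|^2)$ and
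\[
u(x)=\begin{cases}0,&|x|^2\le1,\\ 0.84,&|x|^2=2,\\ 1.02,&|x|^2=4,\\ u_1(x),&|x|^2\ge5.\end{cases}
\]
We need $\Delta u\ge Wu$ for $|x|>1$. If $|x|^2\ge8$, then every neighbor $y$ has $|y|^2\ge4$. So $u(y)\le u_1(y)$, because $\sqrt{\log3.5}>1.1$, and Lemma~\ref{lem:super} applies. Up to symmetry, three points remain. We have
\begin{gather*}
1.226<u(2,1)<1.227,\qquad u(2,2)<1.420,\\
u(3,0)<1.463,\qquad u(3,1)<1.501 .
\end{gather*}
Consequently,
\begin{align*}
\Delta u(1,1)&>3.36-2\cdot1.227=0.906,\\
\Delta u(2,0)&>4.08-2\cdot1.227-1.463=0.163,\\
\Delta u(2,1)&>4\cdot1.226-0.84-1.02-1.420-1.501=0.123 .
\end{align*}
At these points, $W$ is less than $1.041$, $0.131$ and $0.078$, respectively. So $Wu$ is less than $0.875$, $0.134$ and $0.096$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rec}--\ref{thm:exp}, Corollary~\ref{cor:mom} and Theorem~\ref{thm:KL}}\label{sec:proofs}

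In the first three proofs we may again assume $\theta=1$.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
By \eqref{eq:w} and (F1), $w_\mu$ is a Hardy weight. For recurrent $\mu$, all claims are contained in Proposition~\ref{prop:mass}.

Conversely, let $w_\mu$ be critical. Take $\varphi_n$ as in (F2), and put $\tilde\varphi_n=\varphi_n+1_{\{0\}}$. Since $a\ge1/2$ on $Y$, dominated convergence gives
\[
\Q(\tilde\varphi_n)\le2\Q_{\sqrt a}(\varphi_n)+\sum_{v\ne0}\mu(v)\big(1-\varphi_n(v)\big)^2\to0 .
\]
On the other hand, $\Q(\varphi)=\int\psi|\widehat\varphi|^2d\xi$ for finitely supported $\varphi$. By the Cauchy--Schwarz inequality, $1=\tilde\varphi_n(0)^2\le\Q(\tilde\varphi_n)\int\psi^{-1}d\xi$. Hence $\mu$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Proposition~\ref{prop:shape} provides a null-critical weight $w'=(1+o(1))V/(4L)$. This settles the case $L=1/4$. Suppose that $L\ne1/4$ and that $w=(1+o(1))V$ is null-critical. Then, outside a finite set, one of $w,w'$ is at least $\lambda$ times the other for some $\lambda>1$. This contradicts (F3).
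\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(a) Since $a(x)\sim c\log|x|_\mu$ and $\sum_{\log|x|_\mu>t}W_0\sim1/(4ct)$, Theorem~\ref{thm:shape} applies to any $V\ge0$ that equals $W_0$ for large $|x|$.

(b) The prefactor in Proposition~\ref{prop:point} is asymptotic to $W_0$, and $\varepsilon(r)\to0$. So $w_\mu\sim W_0$ is equivalent to $J\to0$, and hence to $D\to0$.

(c) Each of the two conditions implies $\varepsilon(r)=\Oh((\log r)^{-p})$. For \eqref{eq:exp} this is Proposition~\ref{prop:nec}. For the condition on $D$ it follows from $\tau(|x|/2)\lesssim D(x)$ and $\varepsilon(r)=r^{-1}\int_0^r\tau$. So we may assume this bound. By Lemma~\ref{lem:a}, $H$ then has a finite limit $\kappa_\mu$, and
\[
a(x)=c\log|x|_\mu+\kappa_\mu+\Oh\big((\log|x|)^{1-p}\big).
\]
Proposition~\ref{prop:point} becomes
\[
w_\mu(x)=W_{\kappa_\mu/c}(x)\,\big(1+J(x)\big)\big(1+\Oh((\log|x|)^{-p})\big).
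\]
By Proposition~\ref{prop:nec}, the only possible value of $k$ in \eqref{eq:exp} is $\kappa_\mu/c$. Thus \eqref{eq:exp} is equivalent to $J=\Oh((\log|x|)^{-p})$, and hence to $D=\Oh((\log|x|)^{-p})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
Under the moment condition,
\[
D(x)\le\tau(|x|/2)\log^2(2+|x|)=o\big((\log|x|)^{-p}\big),
\]
so Theorem~\ref{thm:exp} applies.

Given $\Phi$, choose increasing integers $n_j$, $j\ge1$, with $\log n_j\ge2^j$ and $\Phi(n_j)\le2^{-j}n_j^2\log^{p+2}n_j$. Let $\mu$ be $1_{|v|=1}$ plus the masses $j\,n_j^{-2}(\log n_j)^{-p-2}$ at the points $\pm n_je_1$. Then $\mu$ has finite variance and $\sum_v\mu(v)\Phi(|v|)<\infty$. The single term $v=-n_je_1$ shows that $D(n_je_1)\ge j(\log n_j)^{-p}$. By Theorem~\ref{thm:exp}, the conclusion fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
The inequalities are Proposition~\ref{prop:KL}. For $\mu=1_{|v|=1}$ we have $\sigma^2=2$ and $|x|_\mu=|x|$. By Theorem~\ref{thm:exp}(b), both weights are asymptotic to the null-critical weight $w_\mu$. By (F3), the constant $1/4$ cannot be increased.
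\end{proof}

\end{document}
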